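\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{booktabs}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ltp}{\mathrm{ltp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Build}{\mathsf{Build}}

\title{Flip-shallowness: elementary first-order model checking on hereditary graph classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Flip-shallowness: elementary model checking on hereditary classes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Finite Model Theory}
\keywords{Model checking, flips, transductions, monadic stability}

\begin{document}
\hideLIPIcs
\nolinenumbers
\maketitle

\begin{abstract}
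A class of graphs has \emph{rank} at most $d$ if no first-order formula encodes all forests of
height $d+1$ in coloured graphs from the class. It has \emph{elementary rank} if, for some $d$, each
formula already misses such a forest of elementary size. Gajarsk\'y et al.\ (LICS 2024) showed that
a sparse version of this notion nearly characterises the subgraph-closed classes on which
first-order model checking is fixed-parameter tractable with an elementary dependence on the
sentence. They proposed rank as the dividing line for hereditary classes.

We prove that it is. On every class of elementary rank, model checking takes time
$f(|\varphi|)\cdot n^2$ with $f$ elementary. A hereditary class of unbounded rank has no elementary
algorithm unless $\mathrm{FPT}=\mathrm{AW}[*]$. If \textsc{Clique} is not fixed-parameter tractable
even for infinitely many input sizes, then elementary rank is the exact boundary, which is new even
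for subgraph-closed classes.

Both directions rest on a structure theorem. A class has rank at most $d$ if and only if it is
\emph{flip-shallow} of depth $d$: at every radius, $d$ rounds of flipping and passing to a ball
reduce its graphs to bounded size. We also characterise each rank by forbidden induced subgraphs.
\end{abstract}

\section{Introduction}

First-order model checking asks whether an $n$-vertex graph satisfies a sentence $\varphi$. On all
graphs the problem is $\mathrm{AW}[*]$-complete \cite{FlumGrohe}, and a long line of work has sought
the classes on which it can be solved in time $f(|\varphi|)\cdot n^{\Ocal(1)}$. For \emph{hereditary}
classes, those closed under induced subgraphs, the answer is now known. Following the nowhere dense
\cite{deciding} and the monadically stable \cite{stable} cases, Dreier, M\"ahlmann and Toru\'nczyk
\cite{dependent} gave such an algorithm for every monadically dependent class, matching their
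earlier hardness theorem \cite{flipbreak}.

These theorems give no elementary bound on $f$, that is, no bound by a tower of exponentials of fixed
height. By a theorem of Frick and Grohe \cite{FG04} this is unavoidable already on trees, unless
$\mathrm{FPT}=\mathrm{AW}[*]$. There is thus a second boundary inside the first, around the classes
that have an \emph{elementary algorithm}: one running in time $f(|\varphi|)\cdot n^{\Ocal(1)}$ with
$f$ elementary. Such algorithms exist for bounded degree \cite{FG04}, bounded shrubdepth \cite{GH15}
and bounded pathwidth \cite{Lampis}. The strongest result we know of is due to Gajarsk\'y, Pilipczuk,
Soko{\l}owski, Stamoulis and Toru\'nczyk \cite{elementary}. The \emph{tree rank} of a class is the
largest $d$ such that the class contains all trees of depth $d$ as topological minors of bounded
depth. They give an elementary algorithm when the tree rank is bounded and the excluded trees have
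elementary size, and a lower bound for subgraph-closed classes of unbounded tree rank.

Tree rank says nothing about dense graphs, as it is unbounded on cliques. For these,
\cite{elementary} proposes to replace topological minors by transductions, and conjectures that the
resulting notion governs elementary tractability on hereditary classes. A class has \emph{rank at
most $d$} if every transduction misses some forest of height $d+1$. It has \emph{elementary rank} if,
for some $d$, the missed forest can be taken of size elementary in the transduction.

\subparagraph*{Our contribution.}
We confirm this conjecture. Write $\tow_t$ for the $t$-fold exponential. Say that \textsc{Clique} is
\emph{infinitely often tractable} if some algorithm running in time $f(k)\cdot n^{\Ocal(1)}$, with
$f$ computable, decides the existence of a $k$-clique correctly on all $n$-vertex instances, for
infinitely many $n$.

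\begin{theorem}\label{thm:main}
Let $\C$ be a class of graphs.
\begin{enumerate}
\item If $\C$ has elementary rank, then first-order model checking on $\C$ can be solved in time
$f(|\varphi|)\cdot n^2$ for an elementary function $f$.
\item If $\C$ is hereditary and has rank at least $t+6$, then it cannot be solved in time
$\tow_t(|\varphi|)\cdot n^{\Ocal(1)}$, unless $\mathrm{FPT}=\mathrm{AW}[*]$.
\item If $\C$ is hereditary and does not have elementary rank, then $\C$ has no elementary algorithm,
unless \textsc{Clique} is infinitely often tractable.
\end{enumerate}
\end{theorem}

Items (1) and (3) form an exact dichotomy. It also covers the classes whose rank is bounded but not
elementary, a gap that \cite{elementary} leaves open in the sparse case. Such a class may contain
hard instances only at widely spaced sizes, which is why (3) assumes the almost-everywhere form of
$\mathrm{FPT}\ne\mathrm W[1]$.

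Our starting point is the Flipper game \cite{flippergame}, in which one player flips the graph and
the other restricts it to a ball of radius $r$. A class is monadically stable when the game lasts a
number of rounds bounded in terms of $r$. Eleftheriadis \cite{packability} treats this number as the
height of a tree, and shows that moving a dependence from one quantity of a flip characterisation to
another can separate depth-like from width-like notions. We move the dependence on $r$ from the number
of rounds to the number of flips per round, as the batched Splitter game of \cite{elementary} does
for deletions. A class is \emph{flip-shallow of depth $d$} if at every radius $d$ rounds, of boundedly
many flips each, leave a graph of bounded size. \Cref{tab:games} places this among the known notions.

\begin{theorem}\label{thm:structure-intro}
A class of graphs has rank at most $d$ if and only if it is flip-shallow of depth $d$, if and only if
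it excludes every obstruction of height $d+1$ as an induced subgraph. If one of the three properties
holds with elementary bounds, then so do the others.
\end{theorem}

\begin{table}[htbp]
\caption{The classes on which the game is won, according to what may depend on the radius. The entry
in bold is \Cref{thm:structure-intro}. For the others see
\cite{deciding,flippergame,elementary,packability}.}
\label{tab:games}
\centering
\begin{tabular}{@{}lll@{}}
\toprule
May depend on $r$ & Deletions & Flips\\
\midrule
number of rounds & nowhere dense & monadically stable\\
only the size of a move & bounded tree rank & \textbf{bounded rank}\\
nothing & bounded treedepth & bounded shrubdepth\\
\bottomrule
\end{tabular}
\end{table}

The obstructions are half-graphs and certain homogeneous tree-shaped graphs, defined in
\Cref{sec:obstructions}. They also yield a description of the boundary that needs no complexity
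assumption.

\begin{corollary}\label{cor:types}
A hereditary class has elementary rank if and only if the number of its graphs, up to equivalence
for sentences of quantifier rank $q$, is elementary in $q$.
\end{corollary}

\subparagraph*{The proofs.}
The main difficulty is to find good flips within elementary bounds. We guess a flip and recurse into
its balls. If a recursive call fails, it returns a small witness. We add the witness to the
parameters defining the flip and guess again. Our flips have one special feature: each of their edges
has a certificate on eight vertices, which keeps its ends connected in \emph{every} flip over the
same parameters. So each witness is held together by a set whose size does not grow with the number
of earlier guesses, and one application of Ramsey's theorem turns a long run of failures into an
obstruction. The quadratic running time comes from neighbourhood covers of bounded overlap, obtained
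by greedily packing balls at $d+1$ scales.

For the lower bounds the difficulty is that the graphs of a hereditary class carry no colours. Rather
than decode an obstruction, we show by counting that wrong choices of parameters are too few to
matter.

\subparagraph*{Where the ideas come from.}
The certificates are a local form of the metric conversion of Bonnet et al.\ \cite{separability}.
Evaluating a sentence on a few representatives follows \cite{differential,elementary}, and the use of
covers follows \cite{deciding}. Encoding numbers as nested sets is from \cite{FG04}, and twins are
used to undo flips in \cite{flipbreak}. Flip-shallowness is a finitary relative of the depth of the
tree decompositions of Baldwin and Shelah \cite{BS85}.

\subparagraph*{Organisation.}
\Cref{sec:prelims} sets up notation and locality. \Cref{sec:shallow} shows that flip-shallow classes
have few types and bounded rank, and \Cref{sec:obstructions} completes the proof of
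\Cref{thm:structure-intro}. The algorithm is in \Cref{sec:algorithm} and the lower bounds are in
\Cref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}

All graphs are finite and simple. Algorithms receive adjacency matrices and run on a word RAM. We
write $B^r_G(\bar a)$ for the set of vertices within distance $r$ of some entry of $\bar a$. Two
vertices are \emph{twins} if no third vertex is adjacent to exactly one of them. This is an
equivalence relation, and each of its classes is a clique or an independent set. For words $x,y$ we
write $x\wedge y$ for the \emph{length} of their longest common prefix, $x|_j$ for the prefix of
length $j$, and $x<y$ for the lexicographic order. Logarithms are binary, and $\log^{(t)}$ is the
$t$-fold logarithm.

A function is \emph{elementary} if it is bounded by $\tow_t$ of the sum of its arguments, for some
$t$. Only upper bounds matter, so we take such functions to be monotone and computable in elementary
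time. The depth $d$ and the height $h$ are always regarded as constants.

\subparagraph*{Transductions and rank.}
A \emph{$c$-colouring} of a graph is an expansion by $c$ unary predicates. We write
$\tp_q(G,\bar a)$ for the set of formulas of quantifier rank at most $q$ satisfied by $\bar a$ in
$G$. A graph $G$ \emph{$q$-transduces} $J$ if, up to isomorphism, $V(J)\subseteq V(G)$ and adjacency
between distinct vertices of $J$ is defined by a formula of quantifier rank at most $q$ in a
$q$-colouring of $G$. Let $F_h^k$ be the forest on the non-empty words over $[k]$ of length at most
$h$, each word being adjacent to its one-letter extensions.

\begin{definition}\label{def:rank}
A class $\C$ has \emph{rank at most $d$} if there is $f:\N\to\N$ such that, for every $q$, no graph
of $\C$ $q$-transduces $F_{d+1}^{f(q)}$. It has \emph{elementary rank} if this holds for some $d$
with $f$ elementary.
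\end{definition}

There are finitely many formulas for each $q$ up to equivalence, so rank at most $d$ means that $\C$
does not transduce all forests of height $d+1$. We produce forests in the following way.

\begin{lemma}\label{lem:nested}
Let $v_y$, for $y\in[k+1]^h$, be distinct vertices of a $c$-coloured graph $G$. Suppose that for each
$1\le j<h$ some formula of quantifier rank at most $q$ holds of $(v_x,v_y)$ exactly when
$x\wedge y\ge j$. Then $G$ $(q+c+h)$-transduces $F_h^k$.
\end{lemma}

\begin{proof}
Represent $x\in[k]^j$ by $v_y$, where $y$ is $x$ padded with the letter $k+1$, and give it the new
colour $j$. Representatives of colours $j$ and $j+1$ are to be adjacent exactly when the $j$th formula
holds.
\end{proof}

\subparagraph*{Flips.}
Given a partition $\Pcal$ of $V(G)$ and a symmetric relation on its parts, the corresponding
\emph{$\Pcal$-flip} of $G$ complements adjacency between distinct vertices whose parts are related.
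It is an \emph{$m$-flip} if $|\Pcal|\le m$. We regard an $m$-flip $H$ of a $c$-coloured graph $G$ as
$(c+m)$-coloured, the new colours marking the parts. With these colours, and given the relation on the
parts, each of $G$ and $H$ is quantifier-free definable in the other.

\subparagraph*{Locality.}
We need Gaifman's theorem \cite{Gaifman} with explicit bounds, and include the standard game proof;
cf.\ \cite{EF}. The \emph{local type} of $\bar a$ in a coloured graph $H$ is
\[ \ltp_\rho(H,\bar a):=\tp_\rho\big(H[B^\rho_H(\bar a)],\bar a\big). \]
It is expressed by a formula of quantifier rank $2\rho$. If $\dist(\bar a,b)>3\rho$, then the local
type of $\bar ab$ is determined by those of $\bar a$ and $b$, being the type of a disjoint union.

Given $q$, put $\rho_j:=(q+2)10^j$ and $\rho(q):=\rho_q$. The \emph{$q$-profile} of $H$ records, for
each $j<q$ and each $\tau$, the largest number of vertices $v$ with $\ltp_{\rho_j}(H,v)=\tau$ that
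are pairwise more than $6\rho_j$ apart, truncated at $q+2$.

\begin{lemma}[locality]\label{lem:locality}
Let $H,H'$ have the same $q$-profile, and let $\bar a,\bar a'$ have length at most two. If
$\ltp_{\rho(q)}(H,\bar a)=\ltp_{\rho(q)}(H',\bar a')$, then $\tp_q(H,\bar a)=\tp_q(H',\bar a')$.
\end{lemma}

\begin{proof}
In the Ehrenfeucht--Fra\"iss\'e game, Duplicator keeps $\ltp_{\rho_j}$ of the two tuples equal when
$j$ rounds remain. Suppose that $j+1$ remain, and denote the current tuples again by
$\bar a,\bar a'$. They have length at most $q+1$. Let $\rho:=\rho_j$, and say Spoiler plays $b$ in
$H$. The two statements quoted below have quantifier rank at most $10\rho$ and depend only on the
$10\rho$-ball around the tuple, so they transfer between $\bar a$ and $\bar a'$.

If $\dist(\bar a,b)\le9\rho$, Duplicator uses the statement ``some vertex within distance $9\rho$
extends the tuple to one of local type $\ltp_\rho(H,\bar ab)$''. Otherwise let
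$\tau:=\ltp_\rho(H,b)$. Any vertex of $H'$ of local type $\tau$ at distance more than $3\rho$ from
$\bar a'$ is a valid answer. Suppose there is none, and let $s$ be the largest number of vertices of
local type $\tau$ in $H'$ that are pairwise more than $6\rho$ apart. Then $s\le|\bar a'|\le q+1$, and
$\bar a'$ satisfies ``within distance $3\rho$ there are $s$ vertices of local type $\tau$, pairwise
more than $6\rho$ apart''. So does $\bar a$. Adding $b$ gives $s+1$ such vertices in $H$, so the
profiles differ, a contradiction.
\end{proof}

\section{Flip-shallowness}\label{sec:shallow}

\begin{definition}[flip-shallowness]\label{def:shallow}
A graph $G$ is \emph{$(0,m,r)$-shallow} if it has at most $m$ vertices. For $d\ge1$, it is
\emph{$(d,m,r)$-shallow} if it has an $m$-flip $H$ such that $G[B^r_H(v)]$ is $(d-1,m,r)$-shallow for
every vertex $v$. A class is \emph{flip-shallow of depth $d$} if there is $m:\N\to\N$ such that its
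graphs are $(d,m(r),r)$-shallow for every $r$.
\end{definition}

By induction, being $(d,m,r)$-shallow is preserved by taking induced subgraphs, increasing $m$ and
decreasing $r$. We show first that shallow graphs have few types, and then that they do not transduce
large forests. Put $r_0(q):=0$ and $r_d(q):=\max\{\rho(q),r_{d-1}(2\rho(q))\}$, an elementary function
of $q$.

\begin{lemma}[few types]\label{lem:types}
There is an elementary function $t_d(q,c,m)$ bounding the number of types $\tp_q(G,v)$, where $G$
ranges over all $c$-coloured $(d,m,r_d(q))$-shallow graphs and $v\in V(G)$.
\end{lemma}

\begin{proof}
For $d=0$, count isomorphism types. Let $d\ge1$ and $\rho:=\rho(q)$, and let $H$ be the flip of $G$
from \Cref{def:shallow}. Fix the relation on the parts, in one of at most $2^{m^2}$ ways. For
$j\le q$, the local type $\ltp_{\rho_j}(H,v)$ is determined by the rank-$2\rho$ type of $v$ in the
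$(c+m)$-coloured graph $G[B^{\rho_j}_H(v)]$. This graph is $(d-1,m,r_{d-1}(2\rho))$-shallow, so for
each $j$ at most $t:=t_{d-1}(2\rho,c+m,m)$ local types occur over all $G$. Hence there are at most
$(q+3)^{qt}$ profiles. By \Cref{lem:locality} we may take $t_d(q,c,m):=2^{m^2}(q+3)^{qt}\,t$.
\end{proof}

\begin{lemma}\label{lem:closure}
There are elementary functions $r'=r'_d(q,r)$ and $m'=m'_d(q,c,m)$ with the following property. If $G$
is a $c$-coloured $(d,m,r')$-shallow graph, and a graph $J$ with $V(J)\subseteq V(G)$ is defined in $G$
by a formula of quantifier rank $q$, then $J$ is $(d,m',r)$-shallow.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$ let $\rho:=\rho(q)$ and
\[ r':=\max\{r_d(q),\ 3\rho r+\rho,\ r'_{d-1}(2\rho,r)\}, \]
and let $H$ be the flip of $G$ from \Cref{def:shallow}. By \Cref{lem:locality} with $H'=H$, whether
$uv\in E(J)$ depends only on $\ltp_\rho(H,uv)$. Partition $V(J)$ according to $\ltp_\rho(H,\cdot)$.
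As in the previous proof, there are at most $t_{d-1}(2\rho,c+m,m)$ parts. Between any two parts,
possibly equal, the pairs at distance more than $3\rho$ in $H$ are all edges of $J$ or all non-edges.
So some flip $J'$ of $J$ over this partition has edges only between vertices at distance at most
$3\rho$ in $H$.

Let $B:=B^r_{J'}(v)$ and $X:=B_H^{3\rho r+\rho}(v)$. Then $X$ contains the $\rho$-ball in $H$ of every
vertex of $B$, so $J[B]$ is defined by a formula of quantifier rank $2\rho$ in the $(c+m)$-coloured
graph $G[X]$. By induction $J[B]$ is $(d-1,m'_{d-1}(2\rho,c+m,m),r)$-shallow. Let $m'$ be the larger of
the two bounds obtained.
\end{proof}

\begin{lemma}\label{lem:forests}
There is a polynomial $k_d$ such that $F_{d+1}^{k_d(m)}$ is not $(d,m,3d)$-shallow.
\end{lemma}

\begin{proof}
Put $k_0(m):=m+1$. For $d\ge1$ put $k:=k_{d-1}(m)$ and $k_d(m):=3km^{d+1}$, and consider an $m$-flip $H$
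of the forest. Applying the pigeonhole principle from the leaves upwards, we find below each root a
complete $k$-ary subtree in which the part of a vertex depends only on its level. Three of these
subtrees have the same sequence of parts.

Let $uv$ be an edge of the first. Let $v_2$ lie in the second at the level of $v$, and $u_3$ in the
third at the level of $u$. Either $uv$ is an edge of $H$, or the two parts are flipped and
$u,v_2,u_3,v$ is a path of $H$. So the first subtree lies in a ball of radius $3d$ in $H$. It contains
$F_d^k$ as an induced subgraph, and is therefore not $(d-1,m,3d)$-shallow.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

A \emph{ladder} of order $k$ has vertices $a_1,\dots,a_k,b_1,\dots,b_k$, with $a_ib_j$ an edge exactly
when $i\le j$, and each side a clique or an independent set. There are thus four \emph{kinds} of
ladder. The other obstructions place a tuple of vertices at each node of a forest, with adjacency
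depending on where two nodes branch apart.

\begin{definition}[patterns]\label{def:pattern}
A \emph{pattern} $\Pi$ of height $h$ and width $w$ consists of a set $A$ of $w$ \emph{positions}, a map
$\lev:A\to[h]$, symmetric matrices $E_0,\dots,E_h\in\{0,1\}^{A\times A}$, and sets
$A=A_1\supseteq\dots\supseteq A_h$, such that for every $j\in[h]$:
\begin{enumerate}
\item all positions of $A_j$ have level at least $j$, and some $c_j\in A_j$ has level $j$;
\item the graph on $A_j$ joining distinct $\alpha,\beta$ when
$E_{\min(\lev\alpha,\lev\beta)}(\alpha,\beta)\ne E_{j-1}(\alpha,\beta)$ is connected.
\end{enumerate}
For finite $Y\subseteq\N^h$, the graph $\Pi[Y]$ has the vertices $y^\alpha:=(y|_{\lev\alpha},\alpha)$ for
$y\in Y$ and $\alpha\in A$. Distinct vertices $(s,\alpha)$ and $(t,\beta)$ are adjacent when
$E_{s\wedge t}(\alpha,\beta)=1$.
\end{definition}

For example, the \emph{forest pattern} has $A=[h]$, $\lev(i)=i$, $A_j=\{j,\dots,h\}$, and
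$E_i(\alpha,\beta)=1$ exactly when $\{\alpha,\beta\}=\{i,i+1\}$. It gives $\Pi[[k]^h]=F_h^k$.

An \emph{obstruction} $O$ of height $h$ is a pattern of height $h$ or a kind of ladder. Ladders have
width $1$ by convention. We write $O^k$ for $O[[k]^h]$, respectively for the ladder of order $k$. The
following is the precise form of \Cref{thm:structure-intro}.

\begin{theorem}\label{thm:structure}
For a class $\C$ and $d\in\N$ the following are equivalent:
\begin{enumerate}
\item $\C$ has rank at most $d$;
\item $\C$ is flip-shallow of depth $d$;
\item there is $k:\N\to\N$ such that, for every obstruction $O$ of height $d+1$ and width at most $w$,
no graph of $\C$ contains $O^{k(w)}$ as an induced subgraph.
\end{enumerate}
If one of the three functions involved can be taken elementary, then so can the others.
\end{theorem}

\subparagraph*{From obstructions to forests.}
Fix a pattern $\Pi$. The \emph{nodes} of $Y\subseteq\N^h$ are the prefixes of its elements, and those
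elements are its \emph{leaves}. Call $Y$ \emph{bushy} if every node of length $1,\dots,h-1$ has at least
three children. Let $\Delta_j$ be the flip of $\Pi[Y]$ that complements adjacency between positions
$\alpha,\beta$ with $E_{j-1}(\alpha,\beta)=1$. The level of a vertex is that of its position.

\begin{lemma}[cells]\label{lem:cells}
There are sets $A=B_0=B_1\supseteq\dots\supseteq B_h$, with $A_j\subseteq B_j$ and $\lev\ge j$ on $B_j$ for
$j\in[h]$, such that the following holds for every bushy $Y$. Define the \emph{cell} of a node $x$ of
length $j$ as
\[ V_x:=\{y^\alpha: y\in Y,\ y|_j=x,\ \alpha\in B_j\}, \]
and let $V_x^-$ consist of its vertices of level greater than $j$. If $x$ has length $j\ge1$ and parent
$z$, then $V_x$ is a component of $\Delta_j[V_z^-]$, of radius at most $w$. Moreover, no edge of
$\Delta_j[V_z^-]$ joins vertices lying under different children of $z$.
\end{lemma}

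\begin{proof}
Start with $B_j:=A_j$. Repeatedly add any $\beta\in B_{j-1}$ for which there are $\alpha\in B_j$ and
$j\le i\le\min(\lev\alpha,\lev\beta)$ with $E_i(\alpha,\beta)\ne E_{j-1}(\alpha,\beta)$.

By condition (2), for each leaf $y$ below $x$ the vertices $y^\alpha$ with $\alpha\in A_j$ induce a
connected subgraph of $\Delta_j$, and it contains $(x,c_j)$. Suppose $\beta$ was added on account of
$\alpha$ and $i$. For a leaf $y$ below $x$ choose a leaf $y'$ with $y\wedge y'=i$. Then $y'$ is below
$x$, and $y^\beta$ is adjacent to $(y')^\alpha$ in $\Delta_j$. So every vertex of $V_x$ is within distance
$|B_j|\le w$ of $(x,c_j)$ in $\Delta_j[V_x]$.

Now let $(s,\alpha)$ and $(t,\beta)$ be adjacent in $\Delta_j[V_z^-]$. Then $s\wedge t\ge j-1$, and
equality is impossible by the definition of $\Delta_j$. So both lie under the same child of $z$, and
$\alpha\in B_j$ implies $\beta\in B_j$.
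\end{proof}

\begin{lemma}\label{lem:obs-forest}
Let $O$ be an obstruction of height $h$ and width $w$, and let $k\ge2$. Then $O^{(k+1)^h}$
$\Ocal(hw)$-transduces $F_h^k$.
\end{lemma}

\begin{proof}
We apply \Cref{lem:nested}. In a ladder with its sides coloured, the order of the $a_i$ is definable by
inclusion of neighbourhoods in the other side. Index them lexicographically by $[k+1]^h$, and for each
$j$ use a colour to mark where the prefix of length $j$ changes.

For a pattern, work in $\Pi[[k+1]^h]$, colour the vertices by their positions, and let $v_y:=y^{c_h}$.
Each $\Delta_j$ is now quantifier-free definable. By \Cref{lem:cells}, lying in the cell of a common node
of length $j$ is definable from the same relation for $j-1$, using paths of length at most $2w$.
\end{proof}

\subparagraph*{Certified flips.}
The next lemma is a local form of the metric conversion of \cite{separability}, and uses the same
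dichotomy between the diameters of a graph and its complement. For $S\subseteq V(G)$, let $\Pcal_S$
partition $V(G)\setminus S$ by neighbourhoods in $S$. A \emph{certificate} for a pair $uv$ is a set
$Z\subseteq V(G)\setminus S$ of at most eight vertices, including $u$ and $v$, such that $u$ and $v$ are
connected in every flip of $G[Z]$ over the restriction of $\Pcal_S$.

\begin{lemma}\label{lem:certified}
Let $S\subseteq V(G)$, $p:=2^{|S|}$ and $m:=|S|+p2^p$. There is an $m$-flip $H$ of $G$ in which the
vertices of $S$ are isolated and every edge has a certificate. The flip, and a certificate for a given
edge, can be computed in time $m^{\Ocal(1)}n^2$.
\end{lemma}

\begin{proof}
Consider parts $P,Q\in\Pcal_S$. Let $B$ be the bipartite graph of $G$ between them, or $G[P]$ if $P=Q$,
and let $\overline B$ be its bipartite complement, respectively its complement. Every flip over
$\Pcal_S$ shows $B$ or $\overline B$ there. So an edge of one of these two graphs has a certificate if
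its ends are within distance $7$ in the other.

Suppose $P=Q$, and pick $u\in P$. If all of $P$ is within distance $2$ of $u$ in $B$, let $H$ agree with
$\overline B$. Otherwise some $v$ is at distance at least $3$ from $u$. Then $uv$ is a dominating edge of
$\overline B$, which has diameter at most $3$, and we let $H$ agree with $B$.

Suppose $P\ne Q$. If $B$ is edgeless, leave it so. Otherwise pick a non-isolated $u\in P$. If all
non-isolated vertices of $B$ are within distance $4$ of $u$, then any two on opposite sides are within
distance $7$. In that case let $H$ consist of the edges of $\overline B$ between non-isolated vertices
of $B$.

In the remaining case some non-isolated $v\in Q$ is at distance at least $5$ from $u$. Let $v'$ and $u'$
be neighbours of $u$ and $v$. Then $uv$ and $u'v'$ are edges of $\overline B$. No vertex is adjacent in
$B$ to both $v$ and $v'$, or to both $u$ and $u'$, so these two edges dominate $\overline B$. Hence
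$\overline B$ has at most two components, each of diameter at most $7$. Let $H$ consist of the edges of
$B$ inside these components. All pairs across the components are edges of $B$, so this is a flip.

Each pair of parts requires splitting each of the two in at most two, which gives at most $p2^p$ parts.
Finally, make each $s\in S$ a part of its own. It is complete or anticomplete to every other part, so it
can be isolated. All choices are made by breadth-first search.
\end{proof}

\subparagraph*{From excluded obstructions to flip-shallowness.}
Let $1\le r\le R$. An \emph{$(r,R)$-cover} of $H$ is a family of balls of radius at most $R$, with given
centres, together with a member $X_v\supseteq B^r_H(v)$ for each vertex $v$. Its \emph{overlap} is the
largest number of members containing one vertex. A \emph{decomposition of depth $0$} of
$U\subseteq V(G)$ is just $U$, provided $|U|\le m$. A \emph{decomposition of depth $d\ge1$} consists of
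an $m$-flip of $G[U]$, an $(r,R)$-cover of that flip, and a decomposition of depth $d-1$ of each member.
If $U$ has a decomposition of depth $d$, then $G[U]$ is $(d,m,r)$-shallow.

Put $h:=d+1$ and fix $N\ge2$. For $j\in[h]$, the procedure $\Build_j(U)$ either returns a decomposition
of $U$ of depth $h-j$, or \emph{fails} and returns tuples $T_y$ of vertices of $U$, indexed by
$y\in[N]^{h-j+1}$.

If $|U|<N$ then $\Build_h(U)$ returns $U$. Otherwise it fails, and returns $N$ distinct vertices as
tuples of length one. For $j<h$, the procedure $\Build_j(U)$ sets $S:=\emptyset$ and does the following
for $i=1,\dots,N$.
\begin{enumerate}
\item Let $H$ be the flip of $G[U]$ given by \Cref{lem:certified} for $S$. Choose an $(r,R)$-cover of
$H$, and call $\Build_{j+1}(X)$ on each member $X$. If no call fails, return the resulting decomposition.
\item Otherwise take a member $X$, with centre $c$, on which the call fails and returns tuples $T'_y$.
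For each entry of $T'_y$, take a path of length at most $R$ from $c$ to it in $H$, and a certificate for
each edge of this path. Let $T_{iy}$ be $T'_y$ followed by $c$ and all these certificates, padded to a
fixed length by repeating $c$. Add the entries of all the $T_{iy}$ to $S$.
\end{enumerate}
If the loop ends, the procedure fails and returns all the $T_{iy}$.

Each level multiplies the length of the tuples by at most $10R$. So they have length at most
$w:=(10R)^d$, \emph{independently of $N$}. Thus $|S|\le wN^h$ throughout, and all flips are $m$-flips
for some $m\ge N$ that is elementary in $R$ and $N$.

\begin{lemma}\label{lem:search}
There is an elementary function $N=N(R,k)$ such that, whatever covers are chosen, if $\Build_1(V(G))$
fails then $G$ contains $O^k$ as an induced subgraph, for some obstruction $O$ of height $h$ and width at
most $(10R)^d$.
\end{lemma}

\begin{proof}
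We may assume $k\ge2$. Let $T_y$, for $y\in[N]^h$, be the tuples returned. Let $I_j$ be the set of
coordinates already present in the output of $\Build_j$, so that $I_1\supseteq\dots\supseteq I_h$. Let
$c_j\in I_j$ be the coordinate of the centre appended by $\Build_j$, and let $c_h$ be the only element of
$I_h$. The following hold, where in (b) and (c) we assume $x<y$ and $x\wedge y=j-1$.
\begin{description}
\item[(a)] $T_y(c_j)$ depends only on $y|_j$.
\item[(b)] The sets $T_x(I_j)$ and $T_y(I_j)$ are disjoint.
\item[(c)] Let $j<h$, and partition $T_y(I_j)$ by neighbourhoods in $T_x(I_j)$. In every flip of
$G[T_y(I_j)]$ over this partition, $T_y(I_{j+1}\cup\{c_j\})$ lies in one component.
\end{description}
Item (a), and item (b) for $j=h$, are immediate. For $j<h$, the set $T_x(I_j)$ was already contained in
$S$ when $T_y(I_j)$ was formed. The failing member $X$ is a ball of $H$ with at least two vertices, so it
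avoids $S$, and so do the certificates. This gives (b). The partition in (c) is coarser than $\Pcal_S$,
so the certificates apply to it and connect the centre to every entry of $T_y(I_{j+1})$.

\medskip
\noindent\textbf{Stage 1: homogenising.}
Colour each pair $(x,y)$ by the equalities and adjacencies among the entries of $T_xT_y$. This colours
$[N]^{2h}$ with $2^{\Ocal(w^2)}$ colours. By Ramsey's theorem there is $K\subseteq[N]$ of size $h(k+1)^h$
on which the colour of a $2h$-tuple depends only on its order type. As $h$ is fixed, an elementary $N$
suffices \cite{ER52}.

Label the vertices of $F_h^{k+1}$ in preorder by increasing elements of $K$, and map each leaf to the
sequence of labels on its branch. This embeds $[k+1]^h$ in $[N]^h$, preserving $<$ and $\wedge$. For
$x\le y$, the order type of the two images depends only on $x\wedge y$. So we may assume that the tuples
are indexed by $[k+1]^h$, that (a)--(c) hold, and that the colour of a pair $x\le y$ depends only on
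$x\wedge y$.

Identify coordinates that carry the same vertex within a tuple. Suppose that $T_x(\alpha)=T_y(\beta)$ for
some $x<y$ with $x\wedge y=i$. Taking three leaves $x<y<z$ that pairwise branch apart at $i$, we get
\[ T_y(\beta)=T_x(\alpha)=T_z(\beta)=T_y(\alpha), \]
so $\alpha=\beta$. Moreover, $T_x(\alpha)=T_{x'}(\alpha)$ whenever $x\wedge x'>i$, by comparing both with
a leaf that branches off at $i$. Hence each coordinate has a level $\lev\alpha$ such that
$T_x(\alpha)=T_y(\beta)$ exactly when $\alpha=\beta$ and $x\wedge y\ge\lev\alpha$. By (b), the levels in
$I_j$ are at least $j$. By (a), $\lev c_j=j$.

\medskip
\noindent\textbf{Stage 2: reading off the obstruction.}
Let $E_i(\alpha,\beta)$ record whether $T_x(\alpha)$ and $T_y(\beta)$ are adjacent, for $x\le y$ with
$x\wedge y=i$. Suppose first that $E_i(\alpha,\beta)=1$ and $E_i(\beta,\alpha)=0$, so that $i<h$. Take
leaves $x_1<\dots<x_{k+1}$ pairwise branching apart at $i$, and put $a_s:=T_{x_s}(\alpha)$ and
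$b_s:=T_{x_s}(\beta)$. Then $a_sb_t$ is an edge for $s<t$ and a non-edge for $s>t$. In particular neither
sequence is constant, so all these vertices are distinct. Each side is a clique or an independent set,
and the pairs $a_sb_s$ all behave alike. Shifting the indices of one side if necessary gives a ladder of
order $k$.

Suppose now that all the $E_i$ are symmetric. For $j<h$, consider the graph of \Cref{def:pattern}(2) on
the set $I_j$. With $x,y$ as in (c), it is obtained from $G[T_y(I_j)]$ by complementing the pairs with
$E_{j-1}(\alpha,\beta)=1$. The row of $\alpha$ in the restriction of $E_{j-1}$ to $I_j$ describes the
neighbourhood of $T_y(\alpha)$ in $T_x(I_j)$. An entry $(\alpha,\beta)$ of a symmetric matrix is
determined by the rows of $\alpha$ and $\beta$. So this graph is one of the flips in (c), and it has a
component $A_j\supseteq I_{j+1}\cup\{c_j\}$.

Put $A_h:=I_h$. Then $A_1\supseteq\dots\supseteq A_h$, and restricting to $A_1$ gives a pattern $\Pi$. Any
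two nodes $s,t$ extend to leaves $x,y$ with $x\wedge y=s\wedge t$. Therefore $y^\alpha\mapsto T_y(\alpha)$
embeds $\Pi^k$ in $G$ as an induced subgraph.
\end{proof}

\begin{proof}[Proof of \Cref{thm:structure}]
The implication from (1) to (3) is \Cref{lem:obs-forest}, with one more colour to mark the induced
subgraph.

Assume (3). Given $r\ge1$, run $\Build_1(V(G))$ with $R:=r$ and $N:=N(r,k((10r)^d))$, using all $r$-balls
as the cover. By \Cref{lem:search} it succeeds on every $G\in\C$, which gives (2).

Assume (2), and let $q$ be given. Put $r':=r'_d(q,3d)$ and $m':=m'_d(q,q,m(r'))$. By \Cref{lem:closure},
every graph $q$-transduced from $\C$ is $(d,m',3d)$-shallow. By \Cref{lem:forests}, (1) holds with
$f(q):=k_d(m')$. In each step the new function is a composition of the old one with elementary functions.
\end{proof}

The formulas of \Cref{lem:obs-forest} have elementary length. So measuring transductions by their length
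rather than their quantifier rank leads to the same notion of elementary rank.

\section{Elementary model checking}\label{sec:algorithm}

To run $\Build$ in quadratic time we need covers of bounded overlap. We obtain them greedily, moving to a
larger radius wherever too many balls accumulate.

\begin{lemma}[covers]\label{lem:cover}
Let $r\ge1$, $K\ge2$ and $R:=20^hr$. If an $n$-vertex graph $H$ does not $(R+h)$-transduce $F_h^{K-1}$,
then an $(r,R)$-cover of $H$ of overlap at most $hK$ can be computed in time $\Ocal(hKn^2)$.
\end{lemma}

\begin{proof}
Put $R_j:=20^{j+1}r$ and $\sigma_j:=\sum_{i<j}R_i\le R_j/19$. To \emph{open $u$ at level $j$}, add the ball
$X:=B^{R_j}_H(u)$ to the cover, and set $X_v:=X$ for every unassigned $v$ within distance $R_j/2$ of $u$.
If some vertex of $X$ now lies in $K$ balls of level $j$, open one such vertex at level $j+1$, or
\emph{abort} if $j+1=h$. The algorithm works in phases: while some vertex is unassigned, it opens one such
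vertex at level $0$.

Let $u$ be a centre of level $j$, and let $u'$ be a centre of level $i$ from a later phase. That phase
began at distance more than $R_j/2$ from $u$ and at most $\sigma_i$ from $u'$. Hence
\[ \dist(u,u')>R_j/2-\sigma_i. \tag{$*$} \]
Suppose a vertex $z$ enters its $K$th ball of level $j$ and the algorithm does not abort. Then a centre of
level $j+1$ is opened within distance $2R_j$ of $z$. By $(*)$, all later centres of level $j$ are at
distance more than $R_{j+1}/2-\sigma_j-2R_j>R_j$ from $z$. So the overlap is at most $hK$. Finding a ball
$X$ by breadth-first search costs $\Ocal(|X|n)$, which gives the running time.

Suppose the algorithm aborts. Then there are $K$ centres of level $h-1$. Every centre of level $j+1$ has
$K$ centres of level $j$ within distance $R_j$, which we call its children. The descendants of a centre of
level $j$ lie within distance $\sigma_j$ of it. By $(*)$, two centres of level $j$ are more than $4\sigma_j$
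apart, so they have no common descendant. We obtain $K^h$ distinct centres of level $0$, two of which have
the same ancestor of level $j$ exactly when they are within distance $2\sigma_j$. By \Cref{lem:nested} this
contradicts the assumption.
\end{proof}

We represent types canonically. A type $\tp_0(G,\bar a)$ is written as an atomic type, and
$\tp_{i+1}(G,\bar a)$ as the sorted list, without repetitions, of the types $\tp_i(G,\bar ab)$.

\begin{lemma}\label{lem:evaluate}
Suppose we are given $q$, a $c$-coloured $n$-vertex graph $G$, and a decomposition of $V(G)$ of depth $d$
with $r\ge r_d(q)$ whose covers have overlap at most $K$. Then the types $\tp_q(G,v)$ have size at most $e$
and can all be computed in time $e\cdot n^2$, where $e$ is elementary in $q,c,m,K$.
\end{lemma}

\begin{proof}
For $d=0$ use brute force. Let $d\ge1$, let $H$ be the top flip, and put $\rho:=\rho(q)$. We first show how
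to \emph{label} the vertices relative to a tuple $\bar a$ of length at most $q$. Add $2q$ colours marking
the entries of $\bar a$ and their neighbourhoods in $G$, and $m$ colours marking the parts of the flip.
Recursively compute the rank-$2\rho$ types of all vertices in $G[X]$, for each member $X$ of the cover.
Label $v$ by its type in $G[X_v]$.

By \Cref{lem:types} there are at most $t:=t_{d-1}(2\rho,c+2q+m,m)$ labels. As $X_v\supseteq B^\rho_H(v)$,
the label of $v$ determines $\ltp_\rho(H,v)$ with the added colours. By \Cref{lem:locality} with $H'=H$,
vertices $v,v'$ with equal labels therefore satisfy $\tp_q(G,\bar av)=\tp_q(G,\bar av')$.

Now build a search tree of depth $q+1$. Its root is the empty tuple, and the children of $\bar a$ extend it
by one vertex of each label. Every type of an extension of $\bar a$ is realised by a child. So types can be
assembled from the leaves upwards, and every vertex receives the type of the child of the root with its
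label. The tree has at most $(t+1)^{q+1}$ nodes, which gives an elementary bound on the size of the types
and on the number of labellings. Since $\sum_X|X|^2\le Kn^2$, each labelling takes time $n^2$ times an
elementary factor, by induction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}(1)]
Let $d$ and $f$ witness that $\C$ has elementary rank, and let $k$ be the elementary function of
\Cref{thm:structure}(3). Given $G\in\C$ and a sentence of quantifier rank $q$, put
\[ h:=d+1,\qquad r:=r_d(q)+1,\qquad R:=20^hr,\qquad N:=N\big(R,k((10R)^d)\big). \]
Let $m$ be the resulting bound on the flips of $\Build$, and put $K:=f(R+h+m)+2$. All these numbers are
elementary in $q$.

An $m$-flip of an induced subgraph of $G$ does not $(R+h)$-transduce $F_h^{K-1}$, since otherwise $G$ would
do so with $m$ further colours. So $\Build_1(V(G))$ can take its covers from \Cref{lem:cover}, and it
succeeds by \Cref{lem:search}. A call on $U$ has at most $N$ iterations. Each computes one flip, one cover
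and an elementary number of paths and certificates, and recurses on sets $X$ with $\sum_X|X|^2\le hK|U|^2$.
The decomposition is therefore found in time $n^2$ times an elementary factor. \Cref{lem:evaluate} then
gives a type of rank $q$, on which we evaluate the sentence.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds follow from one reduction. Its output graph has no colours.

\begin{proposition}\label{prop:reduction}
Let $\ell\ge1$ and $h:=\ell+5$. There are $c\in\N$, an elementary function $e$, and a polynomial-time
algorithm with the following behaviour. It receives an obstruction $O$ of height $h$ and width at most $w$,
a graph $J$ with $n\ge e(w)$ vertices, and a sentence $\varphi$ with $|\varphi|\le n$. It outputs an induced
subgraph $G$ of $O^{n^c}$ and a sentence $\varphi'$ such that
\[ J\models\varphi\iff G\models\varphi'
   \qquad\text{and}\qquad |\varphi'|\le\big(|\varphi|\cdot\log^{(\ell)}n\big)^c. \]
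\end{proposition}

Put $b:=\ell+2=h-3$ and $e(w):=\tow_b(c_0w^2)$, for a sufficiently large constant $c_0$. Define
\[ n_b:=n,\qquad n_i:=\lceil20\log n_{i+1}\rceil\quad(0\le i<b). \]
Then $c_0w^2\le n_0=\Ocal(\log^{(b)}n)$ and $3n_i^2\le n_{i+1}$. We fix a pattern $\Pi$ of height $h$ and
width at most $w$, and deal with ladders at the end.

\subparagraph*{Shapes and pieces.}
A \emph{$j$-shape} is a rooted tree whose leaves all have depth $h-j$ and whose inner nodes have at least
three children. If the subtree of a bushy set $Y$ at a node $x$ of length $j$ is this shape, we call the
subgraph of $\Pi[Y]$ induced by $V_x$ the \emph{graph of the shape}. Up to isomorphism it depends only on
the shape. The type of a shape is the type of its graph.

Let $z$ be a node of length $j-1\ge1$. Call a tuple $\bar p$ \emph{correct} if it lists, in a fixed order,
the vertices $y^\alpha$ with $\alpha\in B_{j-1}$, for three leaves $y$ under distinct children of $z$. Thus
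$|\bar p|\le3w$.

\begin{lemma}\label{lem:theta}
There is a quantifier-free formula $\theta_j(u,v,\bar p)$ of length $w^{\Ocal(1)}$ which, for correct
$\bar p$, defines on $V_z$ the graph $\Delta_j[V_z^-]$, with the remaining vertices isolated.
\end{lemma}

\begin{proof}
The vertices of $V_z\setminus V_z^-$ occur in $\bar p$ at known places. Let $u\in V_z^-$ have position
$\alpha$, and let $\beta\in B_{j-1}$ have level at least $j$. At least two of the three listed vertices of
position $\beta$ lie under a different child than $u$. So $E_{j-1}(\alpha,\beta)$ is the majority of their
adjacencies to $u$. This determines the row of $\alpha$ in the restriction of $E_{j-1}$ to these positions.
By symmetry, the rows obtained for $u$ and $v$ determine whether $uv$ is complemented in $\Delta_j$.
\end{proof}

Let $C$ be the graph of a $(j-1)$-shape, and let $\bar p$ be any tuple in $C$, correct or not. A
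\emph{$\bar p$-piece} of $C$ is a subgraph of $C$ induced by a ball of radius $w$ in the graph defined by
$\theta_j(\cdot,\cdot,\bar p)$. For correct $\bar p$, \Cref{lem:cells} shows that the graphs of the children
are pieces. It also shows that every piece with more than one vertex lies under a single child, and that the
pieces under a child depend only on its shape.

We use twice that a digraph on $M$ vertices with out-degrees less than $s$ has an independent set of size
$M/2s$, which can be found greedily.

\begin{lemma}[many types]\label{lem:many}
For some $q=\Ocal(n_0^2)$, one can compute in polynomial time $n^{10}$ many $2$-shapes with pairwise
distinct types of rank $q$, each having $(\log n)^{\Ocal(1)}$ leaves.
\end{lemma}

\begin{proof}
For $i=0,\dots,b$ we construct a family $\Scal_i$ of $(h-1-i)$-shapes with distinct types of rank $q_i$.
Each will have at most $o_i$ parents of leaves, and each such parent at most $2wn_0+2$ children.

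Let $\Scal_0$ consist of the stars with $3,\dots,2wn_0+2$ leaves, so $o_0=1$. Their graphs have different
numbers of vertices, at most $w(2wn_0+2)\le n_0^2$, so we take $q_0:=n_0^2$. For $i\ge1$ we shall have
$|\Scal_i|=n_i^{10}$ and $o_i\le n_{i-1}^2$. In all cases $|\Scal_i|\ge2wo_in_i$.

For $a\in\Scal_i$, let $P(a)$ be the set of rank-$q_i$ types of the pieces that lie under a child of shape
$a$, for correct parameters. It contains the type of $a$. Exchanging two sibling leaves is an automorphism,
so $|P(a)|\le wo_i$. Hence there is $L\subseteq\Scal_i$ of size $n_i$ such that, for distinct $a,a'\in L$,
the type of $a'$ is not in $P(a)$.

For each non-empty $I\subseteq L$, form the shape whose root has three children of each shape in $I$. Let
$C_I$ be its graph. We may take $o_{i+1}:=3n_io_i\le n_i^2$, and $C_I$ has at most $n_0^2n_i^2\le n_i^4$
vertices. The type of $C_I$ of rank $q_{i+1}:=q_i+5w$ determines the family
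\[ \big\{\,\{\tp_{q_i}(X): X\text{ is a $\bar p$-piece of }C_I\}\ :\ \bar p\text{ a tuple in }C_I\,\big\}. \]
This family has at most $n_i^{12w}$ members. One of them, given by a correct $\bar p$, contains the type of
$a\in L$ exactly when $a\in I$. So at most $n_i^{12w}$ sets $I$ give the same type. As $n_i\ge c_0w^2$, the
number of distinct types is at least
\[ (2^{n_i}-1)/n_i^{12w}\ \ge\ 2^{n_i/2}\ \ge\ n_{i+1}^{10}, \]
and we choose $\Scal_{i+1}$ accordingly. Each stage considers at most $2n^{20}$ graphs with
$(\log n)^{\Ocal(1)}$ vertices. Since $q_i=\Ocal((\log\log n)^2)$, each type is found by brute force in time
$n^{o(1)}$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:reduction}]
We first treat the pattern $\Pi$ under the assumption $E_0=0$, then remove the assumption, and finally treat
ladders.

\medskip
\noindent\textbf{Stage 1: patterns with $E_0=0$.}
Here $\Delta_1=\Pi[Y]$, so the components of $\Pi[Y]$ are the cells of the nodes of length $1$. Take $q$ and
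the shapes from \Cref{lem:many}. For two such shapes $a,a'$, possibly equal, let $C_{aa'}$ be the graph of the
$1$-shape with three children of shape $a$ and three of shape $a'$. Let $D(C)$ be the set of rank-$q$ types of
the $\bar p$-pieces of $C$, over \emph{all} $\bar p$. Then $D(C_{aa'})$ contains the types of $a$ and $a'$, and
has at most $|C_{aa'}|^{3w+1}\le n$ elements.

Choose a set $L$ of at least $n^9/2$ of the shapes such that, for distinct $a,a'\in L$, the type of $a$ is not
in $D(C_{a'a'})$. Call a type \emph{private to $a\in L$} if it lies in $D(C_{aa})$ and in no other
$D(C_{a'a'})$ with $a'\in L$. Say that $C$ \emph{mentions} $a$ if $D(C)$ contains a type private to $a$. Then
$C_{aa}$ mentions only $a$, while $C_{aa'}$ mentions $a$ and $a'$, and at most $n$ shapes in all.

Let $V(J)=[n]$. We want distinct $a_1,\dots,a_n\in L$ such that $C_{a_ia_j}$ does not mention $a_l$ whenever
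$l\notin\{i,j\}$. For independent uniform choices, the expected number of violated conditions is at most
$(n^4+n^2)/|L|<1$. So the method of conditional expectations finds such a choice in polynomial time. Let $H$ be
the disjoint union of
\begin{itemize}
\item one copy of $C_{aa}$ for each $a\in L\setminus\{a_1,\dots,a_n\}$,
\item two copies of $C_{a_ia_i}$ for each $i\in[n]$, and
\item three copies of $C_{a_ia_j}$ for each edge $ij$ of $J$.
\end{itemize}
Then $H=\Pi[Y]$ for a bushy $Y$ of polynomial size. Distinct graphs in this list mention different sets of
shapes, so they have different sets $D$.

A formula can refer to a component of $H$ by one of its vertices, and to a piece of it by $3w+1$ vertices. That
two pieces have the same type of rank $q$ is expressed by writing out the Ehrenfeucht--Fra\"iss\'e game between
them, in length $2^{\Ocal(q)}w^{\Ocal(1)}$. From this we express that two components have the same set $D$. By
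counting such components up to three, we tell the three kinds apart. Privacy and mentioning are then definable
as well.

The vertices of $J$ correspond to the components of the second kind, up to equality of $D$. Two of them are
adjacent exactly when a component of the third kind mentions both. So $\varphi$ translates to a sentence $\psi$
of length $|\varphi|\cdot2^{\Ocal(n_0^2)}\le|\varphi|\cdot\log^{(\ell)}n$ such that $J\models\varphi$ if and
only if $H\models\psi$.

\medskip
\noindent\textbf{Stage 2: arbitrary patterns.}
Adding $E_0$ modulo $2$ to every matrix of $\Pi$ gives a pattern to which Stage~1 applies. Let $H$ and $\psi$ be
the result, and let $Q\ge2$ bound the quantifier rank of $\psi$. While some twin class of $H$ has more than $Q$
vertices, delete one of them. This preserves the type of rank $Q$, and in particular $H$ still has no isolated
vertices.

Let $H^+$ be $H$ with $Q+1$ new isolated vertices of each position. Let $G$ be obtained from $H^+$ by
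complementing the pairs with $E_0(\alpha,\beta)=1$. Placing each new vertex under its own node of length $1$
shows that $G$ is an induced subgraph of $\Pi^{n^c}$, for a suitable $c$.

The adjacencies of a vertex to the new vertices in $G$ reveal its row in $E_0$. So twins of $G$ have equal rows,
and are therefore twins of $H^+$. It follows that the new vertices are exactly those whose twin class in $G$ has
more than $Q$ elements, which is definable in length $\Ocal(Q^2)$. For a vertex $v$ of $H$, let $v^*$ be any new
vertex that agrees with $v$ on all other new vertices. It has the same row as $v$. Thus distinct vertices $u,v$
are adjacent in $H$ exactly when $u$ is adjacent in $G$ to just one of $v$ and $v^*$. Substituting these
definitions into $\psi$ gives $\varphi'$, of length $\Ocal(|\psi|^3)$.

\medskip
\noindent\textbf{Stage 3: ladders.}
Apply Stage~1 to the forest pattern, whose width $h$ is absorbed by $c_0$. This gives a rooted forest $F$ of
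height at most $h$. List its vertices in preorder, let $\delta_i\in[h]$ be the depth of the $i$th, and form the
word $\prod_i\mathtt a^{\delta_i+2}\mathtt b^2$. A word describes an induced subgraph of a ladder, by taking
$a_i$ or $b_i$ according to its $i$th letter. In it, each $\mathtt a$ is adjacent to exactly the later
$\mathtt b$'s. If both sides are cliques, then reversing the word gives the complement of the graph obtained with
two independent sides. So we may assume that some side is independent.

We claim that the twin classes are the maximal runs of the word. Equal letters from different runs are
distinguished by a letter between them. If an $\mathtt a$ and a $\mathtt b$ were twins, their two runs would
together form a clique or an independent set, so both sides would be independent. But then the $\mathtt a$ has
two neighbours among the $\mathtt b$'s, and the $\mathtt b$ has none.

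So the sizes of the twin classes define the letters and the depths. The $\mathtt a$-runs are ordered by their
neighbourhoods among the $\mathtt b$'s. The parent of a vertex of $F$ is the last earlier vertex of depth one
less. Hence $F$ is defined on the $\mathtt a$-runs by formulas that depend only on $h$, and we translate the
sentence accordingly.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}(2) and (3)]
Suppose that model checking on the hereditary class $\C$ takes time $\tow_t(|\varphi|)\cdot n^{\Ocal(1)}$. Apply
\Cref{prop:reduction} with $\ell:=t+1$, so that $h=t+6$. Call an obstruction $O$ of height $h$ and width $w$
\emph{good for $n$} if $n\ge e(w)$ and $O^{n^c}\in\C$. For large $n$,
\[ \tow_t\big((|\varphi|\log^{(t+1)}n)^c\big)\ \le\ \tow_t(|\varphi|^{2c})+n. \]
So a good obstruction lets us decide any sentence $\varphi$ on any $n$-vertex graph in time
$g(|\varphi|)\cdot n^{\Ocal(1)}$, with $g$ computable. Instances with $n$ small or $|\varphi|>n$ are solved by
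brute force.

Suppose $\C$ has rank at least $h$. Then \Cref{thm:structure}(3) fails for $d=h-1$. There are finitely many
obstructions of each width, so a single $O$ satisfies $O^k\in\C$ for all $k$. It is good for all large $n$, and
hence $\mathrm{FPT}=\mathrm{AW}[*]$.

Suppose $\C$ does not have elementary rank. Then for every constant $s$, \Cref{thm:structure}(3) fails for
$d=h-1$ and the elementary function $k(w):=(e(w)+s)^c$. So infinitely many $n$ have a good obstruction. To decide
whether an $n$-vertex graph has a $k$-clique, $k\ge2$, try all obstructions of height $h$ with $e(w)\le n$. There
are $n^{o(1)}$ of them. With each, run the procedure above under its time bound, and go through the edges,
deleting an edge whenever the answer without it remains positive. Accept if, in some attempt, the remaining edges
form a $k$-clique. This never accepts wrongly, and it is correct whenever $n$ has a good obstruction. So
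\textsc{Clique} is infinitely often tractable.
\end{proof}

\begin{proof}[Proof of \Cref{cor:types}]
If $\C$ has elementary rank, apply \Cref{thm:structure} and \Cref{lem:types}. Otherwise, as in the last proof, for
every $\ell$ infinitely many $n$ have a good obstruction of height $\ell+5$. If it is a pattern, \Cref{lem:many}
gives $n^{10}$ graphs of $\C$ with distinct types of rank $\Ocal((\log^{(\ell+2)}n)^2)$. If it is a ladder, apply
that lemma to the forest pattern and encode the resulting forests as in Stage~3, which increases the quantifier
rank by a constant. As $\ell$ is arbitrary, the number of types is not elementary.
\end{proof}

\end{document}
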